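\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\vp}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ft}[1]{\widehat{#1}}

\title{On the accuracy of interpolation by scattered translates
of the multiquadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c$ be a positive number, and let $X\subset\R^d$ be an infinite
quasi-uniform set of mesh size $h$. It is shown that each $y\in X$ has a
fundamental function
\[
L_y(x)=\sum_{z\in X}a_{zy}\sqrt{c^2h^2+|x-z|^2},\qquad x\in\R^d,
\]
which decays like $(|x-y|/h)^{-2d-1}$, and like $(|x-y|/h)^{-3d-2}$ when
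$d$ is odd. The resulting interpolation operator is bounded uniformly in
$X$ and $h$, reproduces polynomials of degree $d$, and converges to smooth
functions at the exact order $h^{d+1}$ in every $L_p(\R^d)$,
$1\le p\le\infty$. Thus Buhmann's theory for the grid holds without loss
for scattered centres. The order $h^{d+1}$ is also obtained for finite sets
of centres, away from the boundary. The whole family of generalized
multiquadrics is treated, and the rate of decay of inverse Gaussian
matrices in the flat limit is determined.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Hardy's multiquadric $\sqrt{c^2+|x|^2}$ was introduced in order to fit
irregularly placed data \cite{Ha}, and it remains one of the most widely
used radial basis functions. Its parameter is commonly taken proportional
to the spacing $h$ of the data. This is the \emph{stationary} setting, and
it is the subject of the present paper. (A fixed parameter leads to a
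different theory, which concerns analytic functions \cite{MN}.)

Two bodies of work lie behind our problem. The first deals with the grid
$h\Z^d$. There Buhmann \cite{Bu1,Bu2} found that, although the multiquadric
grows, its cardinal function decays like $|x|^{-2d-1}$ or faster, that the
interpolant reproduces polynomials of degree $d$, and that the order of
convergence is $d+1$. His proofs rest on a formula for the Fourier transform
of the cardinal function, and no such formula exists off the grid.

The second deals with scattered centres. Buhmann, Dyn and Levin \cite{BDL}
and Dyn and Ron \cite{DR} recovered the orders of the grid by schemes which
do not interpolate. For interpolation itself, variational arguments, adapted
to the stationary setting by Yoon \cite{Yo}, give the order $(d+1)/2$ in
$L_2$ and the order $1/2$ in the uniform norm. The doubling argument of
Schaback \cite{Sc} improves such estimates for special functions, but it
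still loses $d/2$ in the uniform norm. Sharp local results are available for
kernels which invert a \emph{differential} operator, thanks to Matveev
\cite{Ma} and to Hangelbroek, Narcowich and Ward \cite{HNW}. The multiquadric
is not of this kind: the reciprocal of its Fourier transform is not smooth
at the origin, and it grows exponentially. To our knowledge it has remained
open whether multiquadric \emph{interpolation} at scattered centres is as
local and as accurate as it is on the grid. We show that it is.

Some definitions are needed to state the results. The Fourier transform is
$\ft g(\xi)=\int_{\R^d}g(x)e^{-ix\cdot\xi}\,dx$, extended as usual to
tempered distributions. For a summable family $a=(a_z)$ indexed by points of
$\R^d$ we write $\ft a(\xi)=\sum_za_ze^{-iz\cdot\xi}$.

Fix $d\ge1$, $c>0$ and a real number $\beta>-d$. Let $\varphi$ be a nonzero
real multiple of
\[
(c^2+|x|^2)^{\beta/2}\quad\text{if }\beta\notin\{0,2,4,\dots\},\qquad
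(c^2+|x|^2)^{\beta/2}\log(c^2+|x|^2)\quad\text{otherwise}.
\]
Hardy's function corresponds to $\beta=1$. Put
\[
\mu:=d+\beta,\qquad
\gamma:=\begin{cases}2\mu&\text{if $\mu$ is an even integer},\\
\mu&\text{otherwise}.\end{cases}
\]
The multiple can be chosen so that, away from the origin, $\ft\varphi$ is
the positive function
\begin{equation}\label{E:w}
w(\xi):=|\xi|^{-\mu}\,b(\xi),\qquad
b(\xi):=(c|\xi|)^{\mu/2}K_{\mu/2}(c|\xi|),
\end{equation}
where $K_\nu$ is the modified Bessel function; see \cite[Chapter 8]{We} and
\cite{DJLR}. We make this choice once and for all.

As for the centres, fix $0<q\le1$. A set is \emph{$\delta$-separated} if its
points are at least $\delta$ apart. A \emph{$(q,h)$-net} is a
$qh$-separated set $X\subset\R^d$ such that every point of $\R^d$ lies
within distance $h$ of $X$. Unless more is said, $C$ denotes a constant
which depends only on $d,\beta,c,q$ and on the exponents in the statement at
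hand. It never depends on $X$ or on $h$.

\begin{theorem}\label{T:1}
Let $X$ be a $(q,h)$-net. For each $y\in X$ there is exactly one function
\[
L_y(x)=\sum_{z\in X}a_{zy}\,\varphi\Big(\frac{x-z}h\Big),\qquad
\sup_{z\in X}|a_{zy}|(1+|z|)^{d+\mu}<\infty,
\]
which equals $1$ at $y$ and $0$ at the other points of $X$. It satisfies
\[
|a_{zy}|\le C\Big(1+\frac{|z-y|}h\Big)^{-d-\gamma},\qquad
|L_y(x)|\le C\Big(1+\frac{|x-y|}h\Big)^{-d-\gamma}.
\]
The operator $I_Xf:=\sum_{y\in X}f(y)L_y$ reproduces every polynomial of
degree less than $\mu$, and every function $\varphi((\cdot-z)/h)$, $z\in X$.
\end{theorem}

In particular the Lebesgue constants $\sup_x\sum_y|L_y(x)|$ are bounded by
$C$.

\begin{theorem}\label{T:2}
Let $1\le p\le\infty$, let $k>\max(\mu,d)$ be an integer, and let
$f\in W_p^k(\R^d)$. For every $(q,h)$-net $X$ with $h\le1$,
\[
\|f-I_Xf\|_{L_p(\R^d)}\le Ch^\mu\|f\|_{W^k_p(\R^d)}.
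\]
If $f$ is not constant, there are $c_f,h_f>0$ such that
$\|f-I_Xf\|_{L_p(\R^d)}\ge c_fh^\mu$ for every $(q,h)$-net with $h\le h_f$.
\end{theorem}

Section~\ref{S:2} collects the tools. Theorem~\ref{T:1} is proved in
Section~\ref{S:3}, and Theorem~\ref{T:2} in Section~\ref{S:4}.
Section~\ref{S:5} carries the order $\mu$ over to finite sets of centres,
and Section~\ref{S:6} treats the Gaussian.

For a kernel which decays, bounds on the fundamental functions follow from
the fact that off-diagonal decay passes to the inverse of a matrix
\cite{Ja}. Schlumprecht and Sivakumar \cite{SS} argued in this way for the
Gaussian on the line. Here the interpolation matrix need not even be bounded.
We therefore split the kernel into a rapidly decreasing part and a
bandlimited part, and carry the latter on an auxiliary lattice. Eliminating
the coefficients of the first part, as in the Woodbury identity, leaves a
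matrix on the lattice which is the sum of two nonnegative matrices with
decaying entries. Neither summand is invertible in general, but their sum
is, and all the results come from this.

\section{Notation and preliminary facts}\label{S:2}

A dilation reduces Theorem~\ref{T:1} to the case $h=1$. In this section and
the next, $X$ is a $(q,1)$-net.

For a matrix $T$ whose rows and columns are indexed by $q$-separated subsets
of $\R^d$, and for $s>d$, let
\[
\|T\|_s:=\sup_{y,z}|T(y,z)|(1+|y-z|)^s.
\]
Since $(1+|x-y|)^s\le2^s(1+|x-z|)^s+2^s(1+|z-y|)^s$, we have
\begin{equation}\label{E:prod}
\|TU\|_s\le2^s\Big(\|T\|_s\sup_y\sum_z|U(z,y)|
+\|U\|_s\sup_x\sum_z|T(x,z)|\Big)\le C\|T\|_s\|U\|_s.
\end{equation}
Such matrices are bounded on every $\ell_p$, and $\|T\|$ will denote the norm
on $\ell_2$. We call a family $(u_z)$ \emph{admissible} if
$u_z=O((1+|z|)^t)$ for some $0\le t<\mu$. Matrices with
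$\|T\|_{d+\mu}<\infty$ preserve admissibility. They act associatively on
admissible families, because all the sums involved converge absolutely.

The first fact is a form of Ingham's inequality (compare \cite{NW}).

\begin{proposition}\label{P:ing}
There is a real, even Schwartz function $\eta$, depending only on $d$ and
$q$, such that $\ft\eta$ is nonnegative, compactly supported and positive on
the closed unit ball, and
\[
\tfrac12\|a\|_{\ell_2}^2\le\sum_{y,z}\overline{a_y}a_z\,\eta(y-z)
=(2\pi)^{-d}\int|\ft a|^2\,\ft\eta\le\tfrac32\|a\|_{\ell_2}^2
\]
for every finitely supported $a$ on a $q$-separated set.
\end{proposition}

\begin{proof}
Take $\eta_0$ with $\eta_0(0)=1$, where $\ft{\eta_0}\in C_c^\infty$ is even,
nonnegative and positive at $0$. For large $R$ the function
$\eta=\eta_0(R\,\cdot)$ satisfies $\sum_{z\ne y}|\eta(y-z)|\le1/2$ on every
$q$-separated set.
\end{proof}

The next result is Jaffard's theorem \cite{Ja}. We need its constant to be
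uniform (see \cite{GK}), so we include a proof, which uses a device of
Brandenburg \cite{Br}.

\begin{proposition}\label{P:jaf}
Let $s>d$, and let $T$ be a Hermitian matrix on a $q$-separated set with
$T\ge\delta I$, $\delta>0$, and $\|T\|_s\le N$. Then $\|T^{-1}\|_s$ is
bounded by a number which depends only on $d,q,s,\delta$ and $N$.
\end{proposition}

\begin{proof}
If $B$ is Hermitian and $R\ge1$, then
\[
\sum_z|B(y,z)|\le CR^{d/2}\|B\|+CR^{d-s}\|B\|_s .
\]
Choose $R^{s-d/2}=\max(1,\|B\|_s/\|B\|)$, and recall that
$\|B\|\le C\|B\|_s$. With $\theta=(s-d)/(s-d/2)\in(0,1)$, we get from
\eqref{E:prod} that
\[
\|B^2\|_s\le C\|B\|_s^{2-\theta}\|B\|^\theta .
\]
Now let $\tau\ge2\delta$ be an upper bound for $\|T\|$, and put $B=I-T/\tau$
and $\kappa=1-\delta/\tau$, so that $\|B\|\le\kappa<1$. The numbers
$v_j=\kappa^{-2^j}\|B^{2^j}\|_s$ obey $v_{j+1}\le Cv_j^{2-\theta}$. Hence
\[
\|B^{2^j}\|_s\le\kappa^{2^j}\exp\big(C(2-\theta)^j\big),
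\]
and these bounds are summable. The result follows from \eqref{E:prod} and
the identity $T^{-1}=\tau^{-1}\prod_{j\ge0}(I+B^{2^j})$.
\end{proof}

\begin{proposition}\label{P:samp}
There is $\vp_0=\vp_0(d)>0$ such that
$\|G\|_{L_2}\le C\|G|_X\|_{\ell_2}$ whenever $G\in L_2(\R^d)$ and $\ft G$ is
supported in $\{|\xi|\le\vp_0\}$.
\end{proposition}

\begin{proof}
Tile $\R^d$ by cubes of side $3$, and pick a point of $X$ in the interior of
each. Let $y(x)$ be the point picked in the cube containing $x$. By Taylor's
series,
\[
|G(y(x))-G(x)|\le\sum_{\nu\ne0}3^{|\nu|}|\partial^\nu G(x)|/\nu!\,.
\]
The $L_2$ norm of the right side is at most $(e^{3d\vp_0}-1)\|G\|_{L_2}$,
which is at most $\frac12\|G\|_{L_2}$ when $\vp_0$ is small.
\end{proof}

Fix a noninteger $t$ with $\max(\beta,0)<t<\mu$. Then $u=\varphi$ satisfies
\begin{equation}\label{E:sym}
|\partial^\nu u(x)|\le C_\nu(1+|x|)^{t-|\nu|}\qquad\text{for all }\nu .
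\end{equation}
The following lemma lets us ignore the singularity of $\ft\varphi$ at the
origin.

\begin{lemma}\label{L:origin}
Let $u$ satisfy \eqref{E:sym}, and let $\ft u$ be a smooth function away from
the origin. Let $(a_z)$ be a family on a separated set, with
$a_z=O((1+|z|)^{-d-\mu})$ and $\ft a(\xi)=O(|\xi|^\mu)$ as $\xi\to0$. Suppose
that $U$ is continuous and integrable, tends to zero at infinity, and
satisfies $\ft U=\ft a\,\ft u$ away from the origin. Then
$U=\sum_za_zu(\cdot-z)$.
\end{lemma}

\begin{proof}
The series converges absolutely and in the sense of tempered distributions.
The Fourier transform of its sum $V$ is $\ft a\,\ft u$ away from the origin.
So $U-V$ is a polynomial, and it suffices to show that $V$ tends to zero at
infinity.

For $|\nu|<\mu$ the moment $\sum a_zz^\nu$ converges absolutely, and it
vanishes because $\ft a=O(|\xi|^\mu)$. Let $T_x(z)$ be the Taylor polynomial
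of degree $\lfloor t\rfloor$ of $z\mapsto u(x-z)$ at $z=0$. Then
$\sum a_zT_x(z)=0$. Choose $t'$ with $t<t'<\min(\lfloor t\rfloor+1,\mu)$. For
$|x|\ge1$,
\[
|u(x-z)-T_x(z)|\le C|x|^{t-t'}(1+|z|)^{t'}.
\]
This follows from Taylor's theorem if $|z|\le|x|/2$. Otherwise both terms on
the left are $O(|z|^t)$. Hence $V(x)=O(|x|^{t-t'})$.
\end{proof}

We now split the kernel. The function $w$ and its derivatives decay
exponentially at infinity. By the series for $K_\nu$ \cite[\S9.6]{AS},
\begin{equation}\label{E:b}
b(\xi)=f_0(|\xi|^2)+|\xi|^\mu f_1(|\xi|^2)\times
\begin{cases}\log|\xi|&\text{if $\mu$ is an even integer},\\
1&\text{otherwise},\end{cases}
\end{equation}
where $f_0,f_1$ are entire and $f_0(0)>0$. Choose $0<r\le1/2$ so that $w>2$
and $f_0(|\xi|^2)>|\xi|^\mu$ for $0<|\xi|\le2r$. Let $\rho$ be a smooth radial
function with $0\le\rho\le1$, equal to $1$ for $|\xi|\le r/2$ and to $0$ for
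$|\xi|\ge r$. Define the Schwartz functions $\sigma$ and $\varphi_0$ by
\[
\ft\sigma=\rho,\qquad \ft{\varphi_0}=(1-\rho^2)w+\rho^2 .
\]
Note that $\ft{\varphi_0}$ is positive everywhere. Finally, let $A$ be an
even function, $2\pi$-periodic in each variable, smooth and positive off
$2\pi\Z^d$, with
\[
A(\xi)=\frac1{w(\xi)-1}=\frac{|\xi|^\mu}{b(\xi)-|\xi|^\mu},\qquad
|\xi|\le r .
\]
Thus
\begin{equation}\label{E:split}
w=\ft{\varphi_0}+\rho^2/A\qquad\text{away from the origin},
\end{equation}
where the last term is read as zero off the support of $\rho$. By
\eqref{E:b},
\begin{equation}\label{E:Asym}
|\partial^\nu A(\xi)|\le C_\nu|\xi|^{\mu-|\nu|},\qquad 0<|\xi|\le r .
\end{equation}

\begin{proposition}\label{P:alpha}
Write $A(\xi)=\sum_{l\in\Z^d}\alpha_le^{-il\cdot\xi}$. Then
$|\alpha_l|\le C(1+|l|)^{-d-\gamma}$, and $\sum_l\alpha_ll^\nu=0$ for
$|\nu|<\mu$.
\end{proposition}

\begin{proof}
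Cut $A$ smoothly into a smooth periodic function and pieces supported where
$|\xi|\approx2^{-j}$. By \eqref{E:Asym} and integration by parts, the $j$-th
piece contributes at most $C_N2^{-j(d+\mu)}(1+2^{-j}|l|)^{-N}$ to $\alpha_l$.
Summing over $j$ gives the bound with exponent $d+\mu$. The moments vanish
because $A=O(|\xi|^\mu)$.

Let $\mu$ be even. Near the origin, \eqref{E:b} gives
\[
A=A_0+A_1|\xi|^{2\mu}\log|\xi|+A_2,
\]
where $A_0$ and $A_1$ are smooth, and $A_2$ satisfies \eqref{E:Asym} with
$2\mu$ in place of $\mu$. Only the middle term needs attention. For
$l\neq0$, replace $\log|\xi|$ in it by $\log(|l||\xi|)$. This changes the
term by $\log|l|$ times a smooth function, which is harmless. Its $j$-th
piece then contributes at most
\[
C_N2^{-j(d+2\mu)}\big(1+|\log(2^{-j}|l|)|\big)(1+2^{-j}|l|)^{-N},
\]
and the sum over $j$ is $O(|l|^{-d-2\mu})$.
\end{proof}

\section{Uniform bounds for the fundamental functions}\label{S:3}

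We introduce three matrices. For $y,z\in X$ and $j,l\in\Z^d$, let
\[
K(y,z):=\varphi_0(y-z),\qquad S(y,l):=\sigma(y-l),\qquad
\cA(j,l):=\alpha_{j-l}.
\]
Since $\ft{\varphi_0}$ dominates a positive multiple of $\ft\eta$,
Proposition~\ref{P:ing} gives $K\ge C^{-1}I$. By Proposition~\ref{P:jaf},
$\|K^{-1}\|_s\le C$ for each $s>d$. The central object is the matrix
\[
M:=\cA+S^*K^{-1}S\qquad\text{on }\ell_2(\Z^d).
\]

\begin{proposition}\label{P:M}
We have $M\ge C^{-1}I$ and $\|M^{-1}\|_{d+\gamma}\le C$.
\end{proposition}

\begin{proof}
Let $\vp=\min(\vp_0,r/2)$. Write $g\in\ell_2(\Z^d)$ as $g_0+g_1$, where
$\ft{g_0}$ is the part of $\ft g$ which lies within distance $\vp$ of
$2\pi\Z^d$. The function $A$ is nonnegative, and it is bounded away from zero
on the support of $\ft{g_1}$. So
\[
\|g_1\|^2\le C\langle\cA g,g\rangle .
\]
The function $G=\sum_lg_0(l)\sigma(\cdot-l)$ has its spectrum in
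$\{|\xi|\le\vp\}$. Its $L_2$ norm is $\|g_0\|$, and $G|_X=Sg_0$. By
Proposition~\ref{P:samp},
\[
\|g_0\|^2\le C\|Sg_0\|^2\le C\|Sg\|^2+C\|g_1\|^2
\le C\langle K^{-1}Sg,Sg\rangle+C\langle\cA g,g\rangle .
\]
This proves the first assertion. Proposition~\ref{P:alpha} and
\eqref{E:prod} give $\|M\|_{d+\gamma}\le C$, so the second assertion follows
from Proposition~\ref{P:jaf}.
\end{proof}

For admissible families $a$ on $X$ and $g$ on $\Z^d$, put
\[
[a,g]:=\sum_{z\in X}a_z\varphi_0(\cdot-z)+\sum_{l\in\Z^d}g_l\sigma(\cdot-l).
\]
The restriction of this function to $X$ is $Ka+Sg$. Given admissible data $u$
on $X$, define
\begin{equation}\label{E:I}
Iu:=[a,g],\qquad g:=M^{-1}S^*K^{-1}u,\qquad a:=K^{-1}(u-Sg).
\end{equation}
Then $Iu$ agrees with $u$ on $X$, and
\begin{equation}\label{E:link}
\cA g=Mg-S^*K^{-1}Sg=S^*a .
\end{equation}
If $u$ is a function on $\R^d$, we write $Iu$ for $I(u|_X)$.

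Let $L_y:=I\delta_y$, where $\delta_y$ is the unit vector at $y$, and let
$(a_{zy})_z$ be the corresponding family $a$. Proposition~\ref{P:M} and
\eqref{E:prod} give
\begin{equation}\label{E:decay}
|a_{zy}|\le C(1+|z-y|)^{-d-\gamma},\qquad
|L_y(x)|\le C(1+|x-y|)^{-d-\gamma},
\end{equation}
and $Iu=\sum_yu_yL_y$. In particular $I$ maps $\ell_p(X)$ into $L_p(\R^d)$
with norm at most $C$, for $1\le p\le\infty$.

We must check that $L_y$ is made of translates of $\varphi$.

\begin{proposition}\label{P:span}
For every $y\in X$ we have $L_y=\sum_za_{zy}\varphi(\cdot-z)$.
\end{proposition}

\begin{proof}
Let $L_y=[a,g]$ as in \eqref{E:I}. Both families are summable, and
\[
\ft{L_y}=\ft a\,\ft{\varphi_0}+\ft g\rho .
\]
The family $S^*a$ consists of the values on $\Z^d$ of
$\sum a_z\sigma(\cdot-z)$, whose Fourier transform is $\ft a\rho$. By Poisson
summation, \eqref{E:link} says that $A\ft g=\ft a\rho$ on $[-\pi,\pi]^d$. With
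\eqref{E:split} this gives
\begin{equation}\label{E:FL}
\ft{L_y}=\ft a\,w\qquad\text{away from the origin}.
\end{equation}
As $\ft{L_y}$ is bounded, $\ft a=O(|\xi|^\mu)$. Now apply
Lemma~\ref{L:origin}.
\end{proof}

The next identity is the source of both the reproduction properties and the
error estimates.

\begin{proposition}\label{P:err}
Let $a$ and $g$ be admissible, let $u=[a,g]$, and let $e:=\cA g-S^*a$. Then
\[
u-Iu=[-K^{-1}SM^{-1}e,\;M^{-1}e].
\]
Consequently $u=Iu$ if $e=0$, and $\|u-Iu\|_{L_p}\le C\|e\|_{\ell_p}$ for
$1\le p\le\infty$.
\end{proposition}

\begin{proof}
Since $u|_X=Ka+Sg$, we have $S^*K^{-1}(u|_X)=Mg-e$. The two families which
\eqref{E:I} assigns to $u|_X$ are therefore $g-M^{-1}e$ and
$a+K^{-1}SM^{-1}e$.
\end{proof}

\begin{corollary}\label{C:rep}
The operator $I$ reproduces polynomials of degree less than $\mu$, and the
functions $\varphi(\cdot-z)$, $z\in X$.
\end{corollary}

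\begin{proof}
Let $G$ be a function of polynomial growth whose spectrum lies in
$\{|\xi|\le r\}$. By Poisson summation,
\begin{equation}\label{E:poi}
\sum_lG(l)\sigma(\cdot-l)=\sigma*G .
\end{equation}
If $G$ is a polynomial of degree less than $\mu$, then $\sigma*G=G$, so
$G=[0,G|_{\Z^d}]$. Here $e=0$ by Proposition~\ref{P:alpha}.

Next let $\Psi:=\sigma*\varphi-\sigma$. This function satisfies
\eqref{E:sym}, and $\ft\Psi=\rho/A$ away from the origin. The identity
$\ft{\varphi_0}=(1-\rho^2)\ft\varphi+\rho^2$ holds as distributions on all of
$\R^d$, so $\varphi=\varphi_0+\sigma*\Psi$. By \eqref{E:poi},
\[
\varphi(\cdot-z)=[\delta_z,g],\qquad g_l:=\Psi(l-z).
\]
Lemma~\ref{L:origin}, applied to $\Psi$ and $(\alpha_l)$, shows that
$\sum_l\alpha_l\Psi(\cdot-l)=\sigma$. Hence
$(\cA g)_j=\sigma(j-z)=(S^*\delta_z)_j$, and again $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Everything except uniqueness is contained in \eqref{E:decay},
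Proposition~\ref{P:span} and Corollary~\ref{C:rep}. Let
$u=\sum a_z\varphi(\cdot-z)$ with $a_z=O((1+|z|)^{-d-\mu})$. Since
$|\varphi(y-z)|\le C(1+|y|)^t(1+|z|)^t$, the double series for $Iu$ converges
absolutely. So $Iu=u$ by Corollary~\ref{C:rep}. If $u|_X=\delta_y$, it
follows that $u=L_y$.
\end{proof}

\section{Convergence of $I_X$}\label{S:4}

This section contains the proof of Theorem~\ref{T:2}. Let $X$ be a
$(q,h)$-net, put $X':=X/h$, and let $I$ be the operator \eqref{E:I} for $X'$.
With $F(x):=f(hx)$, we have
\[
\|f-I_Xf\|_{L_p}=h^{d/p}\|F-IF\|_{L_p},\qquad
|F|_{k,p}=h^{k-d/p}|f|_{k,p},
\]
where $|\cdot|_{k,p}$ is the sum of the $L_p$ norms of the derivatives of
order $k$.

Fix a Schwartz function $\sigma_0$ whose Fourier transform equals $1$ near
the origin and vanishes for $|\xi|\ge r/2$. Let $G:=\sigma_0*F$. Taylor's
formula gives $\|F-G\|_{W_p^k}\le C|F|_{k,p}$. As $k>d$, Sobolev's inequality
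on small balls about the points of $X'$ then gives
\begin{equation}\label{E:high}
\|F-G\|_{L_p}+\|(F-G)|_{X'}\|_{\ell_p}\le C|F|_{k,p}.
\end{equation}
In the same way, if $\zeta$ is a fixed Schwartz function and $\ft\zeta$
vanishes near the origin, then
\begin{equation}\label{E:high2}
\|(\zeta*F)|_{X'}\|_{\ell_p}\le C|F|_{k,p}.
\end{equation}

\begin{proof}[Proof of the upper bound]
By \eqref{E:poi}, $G=[0,g]$ with $g=G|_{\Z^d}$. Moreover $\cA g$ is the
restriction to $\Z^d$ of $\kappa*F$, where $\ft\kappa=A\ft{\sigma_0}$. Since
$\kappa*F=\sigma*\kappa*F$, we have
$\|\cA g\|_{\ell_p}\le C\|\kappa*F\|_{L_p}$. So \eqref{E:high}, the
boundedness of $I$ and Proposition~\ref{P:err} yield
\begin{equation}\label{E:up}
\|F-IF\|_{L_p}\le C|F|_{k,p}+C\|\kappa*F\|_{L_p}.
\end{equation}

Write $\kappa=\sum_{j\ge0}\kappa_j$, with $\ft{\kappa_j}$ supported where
$|\xi|\approx2^{-j}$. By \eqref{E:Asym}, $\|\kappa_j\|_{L_1}\le C2^{-j\mu}$.
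Also $\kappa_j=\sum_{|\nu|=k}\partial^\nu\kappa_{j,\nu}$ with
$\|\kappa_{j,\nu}\|_{L_1}\le C2^{j(k-\mu)}$. Therefore
\[
\|\kappa*F\|_{L_p}\le Ch^{-d/p}\|f\|_{W_p^k}
\sum_{j\ge0}2^{-j\mu}\min\{1,(2^jh)^k\}
\le Ch^{\mu-d/p}\|f\|_{W_p^k},
\]
because $k>\mu$. Insert this in \eqref{E:up}.
\end{proof}

The lower bound is a saturation result; compare \cite{SW}. We test the error
against a function which annihilates every $L_y$.

\begin{proof}[Proof of the lower bound]
Here constants may depend on $f$. As $f$ is bounded and not constant, $\ft f$
is not supported at the origin. So there is $\theta$ with
$\ft\theta\in C_c^\infty(\R^d\setminus\{0\})$ and
\[
J:=\int f\,\overline{\theta_\mu}\ne0,\qquad\text{where }
\ft{\theta_\mu}=|\xi|^\mu\ft\theta .
\]
Let $\Theta(x)=\theta(hx)$. Let $\eta_1(x)=e^{iv\cdot x}\eta(x)$, with $v$ so
large that $\ft{\eta_1}$ vanishes near the origin. The matrix
$(\eta_1(y-z))_{y,z\in X'}$ is unitarily equivalent to $(\eta(y-z))$, so
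Propositions~\ref{P:ing} and~\ref{P:jaf} apply to it. Hence there is a
rapidly decreasing family $(m_z)$, with
$\|m\|_{\ell_{p'}}\le C\|\Theta|_{X'}\|_{\ell_{p'}}\le Ch^{-d/p'}$, such that
the Schwartz function
\[
\psi:=\Theta-\sum_{z\in X'}m_z\eta_1(\cdot-z)
\]
vanishes on $X'$. Here $p'$ is the exponent conjugate to $p$.

Define $U$ by $\ft U=\ft\psi/w$. By \eqref{E:FL},
\[
\int L_y\overline U=\sum_za_{zy}\overline{\psi(z)}=0,\qquad y\in X',
\]
and so $\int(IF)\overline U=0$. On the other hand,
\[
U(x)=h^\mu u_h(hx)-\sum_zm_z\eta_2(x-z),\qquad
\ft{u_h}=\frac{|\xi|^\mu\ft\theta}{b(h\xi)},\quad
\ft{\eta_2}=\frac{\ft{\eta_1}}w .
\]
As $h\to0$, $u_h$ tends to $\theta_\mu/b(0)$ in the Schwartz space. Thus
$\|U\|_{L_{p'}}\le Ch^{-d/p'}$ and, by \eqref{E:high2},
\[
\int F\overline U=h^{\mu-d}\big(J/b(0)+o(1)\big)+O(h^{k-d}),
\]
uniformly in $X$. The modulus of the left side is at most
\[
\|F-IF\|_{L_p}\|U\|_{L_{p'}}\le Ch^{-d}\|f-I_Xf\|_{L_p}.
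\]
Since $k>\mu$, the proof is complete.
\end{proof}

\section{An extension to finite sets of centres}\label{S:5}

In this section $\beta>0$ is not an even integer, and
$m:=\lceil\beta/2\rceil$. Let $\Pi$ be the space of polynomials of degree
less than $m$. If $a$ and $a'$ are finitely supported real families which
annihilate $\Pi$, then \cite[Chapter 8]{We}
\begin{equation}\label{E:en}
(a,a'):=\sum_{y,z}a_ya'_z\varphi(y-z)
=(2\pi)^{-d}\int\ft a\,\overline{\ft{a'}}\,w .
\end{equation}
It follows that, on a finite set $Y$ which determines $\Pi$, a function $f$
has a unique interpolant
\[
s_h=\sum_{y\in Y}a_y\varphi\Big(\frac{\cdot-y}h\Big)+P,\qquad P\in\Pi,\qquad
\sum_ya_yQ(y)=0\quad(Q\in\Pi).
\]
This is the interpolant used in computation.

For surface splines on a finite \emph{grid}, Bejancu \cite{Be} proved that
the order of the infinite grid holds in the interior. We borrow his idea of
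comparing the finite interpolant with an infinite one.

\begin{theorem}\label{T:3}
Let $\Omega\subset\R^d$ be open, let $D\subset\Omega$ be compact, and let
$f\in C^k(\R^d)$ have compact support, where $k>\mu$ is an integer. There are
$C_1,h_1>0$ with the following property. If $h\le h_1$, and $Y$ is a finite
$qh$-separated set which comes within distance $h$ of every point of
$\Omega$, then
\[
\max_{x\in D}|f(x)-s_h(x)|\le C_1h^\mu .
\]
\end{theorem}

\begin{proof}
We may take $f$ real, and we let constants depend on $f$, $\Omega$ and $D$.
Note that $k>d$. We first show that
\begin{equation}\label{E:grow}
|s_h(x)|\le C(1+|x|)^\beta,\qquad x\in\R^d .
\end{equation}

Regard $a$ as a family on $Y/h$, and let $E:=(a,a)$. Let $F$ and $G$ be as in
Section~\ref{S:4}, with $\sigma_0$ real. The interpolation conditions give
$E=\sum a_yF(y)$. By \eqref{E:en} and Proposition~\ref{P:ing},
$\|a\|_{\ell_2}^2\le CE$. Split $F$ as $(F-G)+G$. Using \eqref{E:high} with
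$p=2$, and the bound $1/w\le C|\xi|^\mu$ on the support of $\ft G$, we find
\[
E\le C\sqrt E\,\Big(|F|_{k,2}+\Big(\int|\xi|^\mu|\ft F|^2\Big)^{1/2}\Big)
\le C\sqrt E\,h^{(\mu-d)/2}.
\]
Thus $E\le Ch^\beta$.

Fix a set in $\Omega$ which is unisolvent for $\Pi$. For small $h$, replace
its points by nearest points $y_i\in Y$. The Lagrange polynomials
$\ell_i\in\Pi$ of the $y_i$ then have bounded coefficients. The family
\[
a':=\delta_{x/h}-\sum_i\ell_i(x)\delta_{y_i/h}
\]
annihilates $\Pi$, and $(a,a')=s_h(x)-\sum_i\ell_i(x)f(y_i)$. We have
$|\varphi(z/h)|\le Ch^{-\beta}(1+|z|)^\beta$ and $m-1<\beta/2$. Hence
$(a',a')\le Ch^{-\beta}(1+|x|)^{2\beta}$, and \eqref{E:grow} follows from the
Cauchy--Schwarz inequality.

Now add to $Y$ a maximal $h$-separated subset of
$\{x:\operatorname{dist}(x,Y)>h\}$. The result is a $(q,h)$-net $X$, and
$X\setminus Y$ does not meet $\Omega$. By Theorem~\ref{T:1}, $I_Xs_h=s_h$. As
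$f-s_h$ vanishes on $Y$,
\[
f-s_h=(f-I_Xf)+\sum_{z\in X\setminus Y}\big(f(z)-s_h(z)\big)L_z .
\]
The first term is $O(h^\mu)$ by Theorem~\ref{T:2}. Choose $\delta>0$ smaller
than the distance from $D$ to the complement of $\Omega$. For $x\in D$ and
$h\le\delta$, Theorem~\ref{T:1} and \eqref{E:grow} bound the second term by
\[
Ch^{d+\mu}\sum_{z\in X,\ |z-x|\ge\delta}\frac{(1+|z|)^\beta}{|z-x|^{d+\mu}}
\le Ch^\mu,
\]
because $\beta<\mu$.
\end{proof}

\section{A further result on Gaussian interpolation}\label{S:6}

We end with a companion question for the Gaussian $e^{-\lam|x|^2}$. On $\Z$
the symbol $\sum_je^{-\lam j^2}z^j$ of the interpolation matrix has its zeros
at $-e^{\pm(2j-1)\lam}$, $j\ge1$, by Jacobi's triple product. So the inverse
matrix decays precisely like $e^{-\lam|j|}$. For scattered centres
exponential decay is known (see \cite{Ja,SS}). However, the rate given by the
general theory depends on the condition number, and it is exponentially
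small in $1/\lam$ as $\lam\to0^+$. Once more the grid turns out to give the
true order. The proof uses the conjugation of Combes and Thomas \cite{CT},
together with the positivity of the symbol.

\begin{theorem}\label{T:4}
There are $c_d,C_d>0$ such that the following holds. If $X\subset\R^d$ is
$\delta$-separated and $0<\lam\delta^2\le1$, then the inverse of
$T=(e^{-\lam|y-z|^2})_{y,z\in X}$ satisfies
\[
|T^{-1}(y,z)|\le
\exp\Big(\frac{C_d}{\lam\delta^2}-c_d\,\lam\delta\,|y-z|\Big).
\]
\end{theorem}

\begin{proof}
We may take $\delta=1$. Suppose first that $X$ is finite. For $v\in\R^d$ let
$T_v(y,z)=e^{v\cdot(y-z)}T(y,z)$. Completing the square gives
\[
\operatorname{Re}\langle T_va,a\rangle
=\frac{e^{|v|^2/(4\lam)}}{(4\pi\lam)^{d/2}}
\int e^{-|\xi|^2/(4\lam)}\cos\Big(\frac{v\cdot\xi}{2\lam}\Big)
|\ft a(\xi)|^2\,d\xi .
\]
By Proposition~\ref{P:ing} with $q=1$, there are $R_0,\vp>0$ such that the
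integral of $|\ft a|^2$ over $\{|\xi|\le R_0\}$ is at least $\vp\|a\|^2$. The
same proposition, applied to modulations of $a$, bounds the integral over any
unit ball by $C\|a\|^2$. So there is $R_1\ge R_0$, depending only on $d$,
such that
\[
\int_{|\xi|>R_1}e^{-|\xi|^2/(4\lam)}|\ft a|^2
\le\tfrac14\vp\,e^{-R_0^2/(4\lam)}\|a\|^2,\qquad 0<\lam\le1 .
\]
If $|v|\le2\lam/R_1$, the cosine exceeds $1/2$ for $|\xi|\le R_1$. Therefore
\[
\operatorname{Re}\langle T_va,a\rangle\ge C^{-1}e^{-R_0^2/(4\lam)}\|a\|^2,
\]
and $\|T_v^{-1}\|\le Ce^{R_0^2/(4\lam)}$. Since
$T_v^{-1}(y,z)=e^{v\cdot(y-z)}T^{-1}(y,z)$, it remains to choose $v$ of length
$2\lam/R_1$ in the direction of $y-z$.

If $X$ is infinite, the case $v=0$ shows that the bounded operator $T$ is
bounded below by a positive multiple of the identity. The inverses of its
finite sections then converge strongly to $T^{-1}$, and the estimate passes
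to the limit.
\end{proof}

Two limitations should be kept in mind. The constants in
Theorems~\ref{T:1}, \ref{T:2} and~\ref{T:3} depend on $c$ and $q$, so these
theorems say nothing about the limit $c\to\infty$ or about clustered centres.
Also, Theorem~\ref{T:3} is an interior estimate, and we make no claim about
the order of convergence up to the boundary of $\Omega$.

\begin{thebibliography}{DJLR}

\bibitem[AS]{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of
Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem[Be]{Be} A. Bejancu, Local accuracy for radial basis function
interpolation on finite uniform grids, \emph{J. Approx. Theory} \textbf{99}
(1999), 242--257.

\bibitem[Br]{Br} L. H. Brandenburg, On identifying the maximal ideals in
Banach algebras, \emph{J. Math. Anal. Appl.} \textbf{50} (1975), 489--510.

\bibitem[Bu1]{Bu1} M. D. Buhmann, Multivariate cardinal interpolation with
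radial-basis functions, \emph{Constr. Approx.} \textbf{6} (1990), 225--255.

\bibitem[Bu2]{Bu2} M. D. Buhmann, \emph{Radial Basis Functions: Theory and
Implementations}, Cambridge University Press, 2003.

\bibitem[BDL]{BDL} M. D. Buhmann, N. Dyn and D. Levin, On quasi-interpolation
by radial basis functions with scattered centres, \emph{Constr. Approx.}
\textbf{11} (1995), 239--254.

\bibitem[CT]{CT} J. M. Combes and L. Thomas, Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math.
Phys.} \textbf{34} (1973), 251--270.

\bibitem[DJLR]{DJLR} N. Dyn, I. R. H. Jackson, D. Levin and A. Ron, On
multivariate approximation by integer translates of a basis function,
\emph{Israel J. Math.} \textbf{78} (1992), 95--130.

\bibitem[DR]{DR} N. Dyn and A. Ron, Radial basis function approximation: from
gridded centres to scattered centres, \emph{Proc. London Math. Soc.}
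\textbf{71} (1995), 76--108.

\bibitem[GK]{GK} K. Gr\"ochenig and A. Klotz, Norm-controlled inversion in
smooth Banach algebras, I, \emph{J. London Math. Soc.} \textbf{88} (2013),
49--64.

\bibitem[HNW]{HNW} T. Hangelbroek, F. J. Narcowich and J. D. Ward, Kernel
approximation on manifolds I: bounding the Lebesgue constant, \emph{SIAM J.
Math. Anal.} \textbf{42} (2010), 1732--1760.

\bibitem[Ha]{Ha} R. L. Hardy, Multiquadric equations of topography and other
irregular surfaces, \emph{J. Geophys. Res.} \textbf{76} (1971), 1905--1915.

\bibitem[Ja]{Ja} S. Jaffard, Propri\'et\'es des matrices ``bien localis\'ees''
pr\`es de leur diagonale et quelques applications, \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} \textbf{7} (1990), 461--476.

\bibitem[MN]{MN} W. R. Madych and S. A. Nelson, Bounds on multivariate
polynomials and exponential error estimates for multiquadric interpolation,
\emph{J. Approx. Theory} \textbf{70} (1992), 94--114.

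\bibitem[Ma]{Ma} O. V. Matveev, On a method for interpolating functions on
chaotic nets, \emph{Math. Notes} \textbf{62} (1997), 339--349.

\bibitem[NW]{NW} F. J. Narcowich and J. D. Ward, Norms of inverses and
condition numbers for matrices associated with scattered data, \emph{J.
Approx. Theory} \textbf{64} (1991), 69--94.

\bibitem[Sc]{Sc} R. Schaback, Improved error bounds for scattered data
interpolation by radial basis functions, \emph{Math. Comp.} \textbf{68}
(1999), 201--216.

\bibitem[SW]{SW} R. Schaback and H. Wendland, Inverse and saturation theorems
for radial basis function interpolation, \emph{Math. Comp.} \textbf{71}
(2002), 669--681.

\bibitem[SS]{SS} Th. Schlumprecht and N. Sivakumar, On the sampling and
recovery of bandlimited functions via scattered translates of the Gaussian,
\emph{J. Approx. Theory} \textbf{159} (2009), 128--153.

\bibitem[We]{We} H. Wendland, \emph{Scattered Data Approximation}, Cambridge
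University Press, 2005.

\bibitem[Yo]{Yo} J. Yoon, $L_p$-error estimates for ``shifted'' surface spline
interpolation on Sobolev space, \emph{Math. Comp.} \textbf{72} (2003),
1349--1367.

\end{thebibliography}

\end{document}
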